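# Exponential growth of SO(3) instanton homology for planar webs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

To each web $K\subset\mathbb R^3$, that is, each embedded trivalent graph, Kronheimer and Mrowka associate a finite-dimensional vector space $J^\sharp(K)$ over $\mathbb F=\mathbb Z/2$, its $SO(3)$ instanton homology [KM3]. They proved that it is non-zero unless $K$ has an embedded bridge. For planar webs they conjectured that its dimension is the number $\tau(K)$ of Tait colorings, and they established exact triangles [KM4] with which to study that dimension.

This paper determines the order of magnitude of $\log\dim J^\sharp(K)$ for planar webs. Some connectivity must be assumed: replacing a vertex by a triangle does not change $J^\sharp$, so there are arbitrarily large planar webs for which the dimension is $6$. We call a connected planar web *cyclically 4-edge-connected* if its dual is a simple triangulation with at least six vertices and no separating 3-cycle. A smallest counterexample to the four-color theorem would belong to this class.

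**Theorem 1.1.** *There is a constant $c>0$ such that every cyclically 4-edge-connected planar web $K$ with $2n$ vertices satisfies*
$$2^{cn}\ \le\ \dim J^\sharp(K)\ \le\ 81^{\,n}.$$

The substance is the lower bound. Its proof uses neither the four-color theorem nor a computer.

The best previous general lower bound is $\dim J^\sharp(K)\ge\tau(K)$ for planar $K$ [KM5]. For the webs in Theorem 1.1, the four-color theorem gives $\tau(K)\ge6$, and Fowler's computer-assisted theorem on unique colorability [Fo] gives $\tau(K)\ge 12$. We know of no lower bound for $\tau$ on this class that grows with $n$. The foam calculations of [KR, Bo] give information about individual webs, but they produce ranks that are at most $\tau(K)$.

When $K$ is the 1-skeleton of a compact right-angled hyperbolic polyhedron, the theorem has a geometric form.

**Corollary 1.2.** *There are constants $c_1,c_2>0$ such that, for every compact right-angled polyhedron $P\subset\mathbb H^3$ with 1-skeleton $K$,*
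$$c_1\operatorname{vol}(P)\ \le\ \log\dim J^\sharp(K)\ \le\ c_2\operatorname{vol}(P).$$

The mechanism behind Theorem 1.1 works for spatial webs too. We construct a lower bound for $\dim J^\sharp(K)$ which cannot increase when an edge is deleted. One consequence is a comparison with the instanton knot homology $KHI$.

**Theorem 1.3.** *Let $K\subset\mathbb R^3$ be a connected web with at least two vertices, whose underlying graph has no bridge. For every knot $C\subset K$,*
$$\dim_{\mathbb F}J^\sharp(K)\ \ge\ \dim_{\mathbb C}KHI(C).$$

We pass from webs to sutured manifolds by the route of the non-vanishing theorem [KM3, §7], which goes through a link in a connected sum of copies of $S^1\times S^2$. That route costs a factor of about $4^n$ in dimension. This is harmless for non-vanishing, but here all of it has to be recovered. We recover $2^n$ by decomposing along $n$ pairs of pants with both orientations. We recover another $2^n$ from an inequality of Li and Ye [LY1], applied as the edges are deleted. The cube then turns out to contribute a definite surplus. Finally, a counting argument shows that a web as in Theorem 1.1 contains linearly many independent cubes or linearly many pairs of adjacent squares.

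Sutured exteriors of graphs similar to ours have been used in Heegaard Floer theory by Bao [Ba] and by Harvey and O'Donnol [HO].

These results do not prove the four-color theorem. They neither use nor decide the conjecture that $\dim J^\sharp=\tau$. Fuller statements are in section 3.

## 2. Review of instanton homology

We collect here the published results that we use.

**Marking data.** We follow [KM3] and [KM4, §2]. A web $K$ in a closed oriented 3-manifold $Y$ determines a bifold, whose local group at a vertex is the Klein 4-group $V$. For an open set $U\subset Y$, write $U^o$ for its non-singular part.

Marking data $\mu=(U,E)$ consists of such a set and an $SO(3)$ bundle $E$ on $U^o$. A marking of a bifold connection is an identification of its bundle with $E$ over $U^o$, up to automorphisms that lift to $SU(2)$. If marked connections have no automorphisms, then $\mu$ is *strong*, and there is a Floer homology $J(Y,K;\mu)$. It is functorial for bifold cobordisms with product marking data.

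Let $K^\sharp$ be the union of $K$ with a Hopf link $H$ lying in a separate ball $U_H$. Throughout, $E$ has $w_2$ dual to an arc in $U_H$ joining the two components of $H$. Then $J^\sharp(K)$ is $J(S^3,K^\sharp;\mu)$ with $U=U_H$.

**Properties of $J^\sharp$.**

* **(J1)** If no sphere meets $K$ transversely in a single point, then $J^\sharp(K)\ne0$ [KM3]. In particular this holds if the graph has no bridge.
* **(J2)** Let $K$ be planar. Collapsing a bigon face to an edge halves $\dim J^\sharp$. If $K$ has a square face, then $J^\sharp(K)$ is the direct sum of the groups for the two webs obtained by deleting a pair of opposite sides. If $K$ is bipartite, then $\dim J^\sharp(K)=\tau(K)$ [KM3].
* **(J3)** Suppose three webs agree outside a ball. Inside it, suppose they consist of a crossing, one smoothing of that crossing, and the other smoothing with an edge added between its two arcs. Then their groups $J^\sharp$ form an exact triangle [KM4].

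**Knots.** For a knot $L\subset Y$, the choice $U=Y$ gives $J(Y,L^\sharp;\mu)=I^\sharp(Y,L;\mathbb F)$, the singular instanton homology of [KM2]. Its dimension is twice that of the reduced group $I^\natural(Y,L;\mathbb F)$ [KM3, §7].

With complex coefficients, $I^\natural(Y,L)$ is isomorphic to $KHI(Y,L)$, the sutured instanton homology of the exterior of $L$ with two meridional sutures [KM2, Proposition 1.4 and §5]. By universal coefficients,
$$2\dim KHI(Y,L)\ \le\ \dim I^\sharp(Y,L;\mathbb F).\tag{1}$$

**Sutured manifolds.** Let $X=(M,\gamma)$ be a balanced sutured manifold. We write $SHI(X)$ for its sutured instanton homology over $\mathbb C$ [KM1], and $X_S$ for the result of decomposing $X$ along an oriented surface $S$.

* **(S1)** The dimension of $SHI$ is $1$ for a product. It is multiplicative for disjoint unions, and unchanged by reversing the orientation of $\gamma$ [KM1].
* **(S2)** Suppose the components of $R(\gamma)$ on both sides of a suture have disconnected boundary. Replacing this suture by three parallel copies doubles the dimension. This is the product annulus theorem of [KM1, §§6–7], applied to split off a solid torus with four longitudinal sutures.
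* **(S3)** Suppose $S$ is connected, its boundary consists of the cores of distinct annular components of $R(\gamma)$, and $X_S$ is balanced. Then $SHI(X_S)$ is a direct summand of $SHI(X)$. This is a case of the decomposition theorem of [KM1, §7], modeled on [Ju].
* **(S4)** Call $S$ *admissible* if each of its boundary components meets $\gamma$, transversely, and
$$i(S)=\tfrac14|S\cap\gamma|-\tfrac12\chi(S)$$
is an integer. An admissible surface defines a $\mathbb Z$-grading of $SHI(X)$. The part in degree $i(S)$ is isomorphic to $SHI(X_S)$, and reversing $S$ negates the grading.

  A *stabilization* of a surface is a finger move of its boundary across a suture. There are two kinds, distinguished by the relative orientation of the two sides of the new bigon, and reversing the surface interchanges them. One kind leaves the decomposed manifold unchanged. If two admissible surfaces arise from one surface by stabilizations of opposite kinds on the same boundary component, their gradings differ by a shift of $\pm1$. See [Li, GL, Wa] and the summary in [LY1, §2].
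* **(S5)** Let $\alpha\subset M$ be a properly embedded arc from $R_+(\gamma)$ to $R_-(\gamma)$, with $[\alpha]=0$ in $H_1(M,\partial M;\mathbb Q)$. Remove a neighborhood of $\alpha$ and add its meridian to the sutures. The dimension of $SHI$ does not decrease [LY1, §3].
* **(S6)** If $H_1(M)$ is torsion-free, then $SHI(X)$ has a relative $H_1(M)$-grading whose Euler characteristic is the torsion of the pair $(M,R_-(\gamma))$ [LY2, FJR]. So $\dim SHI(X)$ is at least the sum of the absolute values of the coefficients of that torsion.

## 3. Statement of the results

Let $K\subset S^3$ be a connected web with $2n\ge2$ vertices, and hence $3n$ edges. Its exterior $M(K)$ is obtained by removing a ball around each vertex and a tube around each edge. The boundary of $M(K)$ is a union of pairs of pants $P_v$, one for each vertex, and annuli $A_e$, one for each edge.

A *signing* of $K$ is a function $\epsilon$ from the vertices to $\{\pm1\}$ with sum zero. A system of sutures $\gamma$ is *adapted* to $\epsilon$ if:

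* it consists of parallel copies of the cores of the $A_e$, at least one for each $e$; and
* each $P_v$ lies in $R_{\epsilon(v)}(\gamma)$.

The number of sutures on $A_e$ is then odd exactly when the two ends of $e$ have opposite signs. Since $\chi(R_\pm)=-n$, the sutured manifold is balanced. Put
$$\delta(K,\epsilon)=2^{(3n-|\gamma|)/2}\,\dim SHI(M(K),\gamma),$$
where $|\gamma|$ is the number of sutures. By (S2), this does not depend on the choice of adapted $\gamma$. By (S1), $\delta(K,-\epsilon)=\delta(K,\epsilon)$.

A *pairing* $\pi$ is a partition of the vertices into $n$ pairs. Paired vertices need not be adjacent. A signing is *compatible* with $\pi$ if paired vertices have opposite signs, so there are $2^n$ compatible signings.

**Definition 3.1.** Let $\Sigma(K,\pi)$ be the sum of $\delta(K,\epsilon)$ over the signings compatible with $\pi$. Set
$$\nu(K)=2^{1-2n}\max_\pi\,\Sigma(K,\pi).$$

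**Theorem 3.2.** *For every connected web $K$ with at least two vertices, $\dim J^\sharp(K)\ge\nu(K)$.*

If $e$ is an edge with distinct endpoints, let $K\setminus e$ be the web obtained by removing $e$ and forgetting those two vertices.

If a sphere meets $K$ transversely in three points on distinct edges, then collapsing one side or the other to a vertex gives webs $K_1$ and $K_2$. We call $K$ their *vertex sum*.

**Theorem 3.3.** *The invariant $\nu$ has the following properties.*

1. *If $K\setminus e$ is connected and has at least two vertices, then $\nu(K)\ge\nu(K\setminus e)$.*
2. *If $K$ is a vertex sum of $K_1$ and $K_2$, then $\nu(K)\ge\nu(K_1)\,\nu(K_2)$.*
3. *The planar theta web has $\nu=1$, and the 1-skeleton of the cube has $\nu\ge17/16$.*

We prove Theorem 3.2 in sections 4 and 5, and Theorem 3.3 in section 6. The results of the introduction are deduced in sections 7 and 8.

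## 4. Removing the vertices

Fix $K$ and a pairing $\pi$. Remove a ball around each vertex, and identify the boundary spheres in pairs, reversing orientation and matching up their three singular points. The result is a link $L$ in the connected sum $Y$ of $n$ copies of $S^1\times S^2$. The identified spheres give sub-bifolds $Q_1,\dots,Q_n$, each a copy of $S^2/V$.

The singular points can be matched by any bijection, and we choose the bijections so that $L$ is a *knot*. To see that this is possible, suppose two strands through some $Q_i$ belong to different components. Changing the bijection by a transposition merges those components. When no such move remains, the three edges at each vertex lie in a single component. Since $K$ is connected, so is $L$.

**Proposition 4.1.** *With these choices, $\dim I^\sharp(Y,L;\mathbb F)\le 2^{2n+1}\dim J^\sharp(K)$.*

The arguments are those of [KM3, §7]. We give them in full because we need the exact power of $2$.

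Let $\mu=(U,E)$ and $\mu'=(U',E')$ be strong marking data on one bifold, with $U\subset U'$ both connected and $E$ the restriction of $E'$. The obstruction to extending a $\mu$-marking to a $\mu'$-marking is a relative Stiefel–Whitney class in $H^2(U'^o,U^o;\mathbb F)$. This class is locally constant on the space of $\mu$-marked connections, so the Floer complex splits according to its value. Write $J_0(\mu)$ for the summand of $J(\mu)$ on which it is zero.

**Lemma 4.2.** *If $\Gamma=H^1(U'^o,U^o;\mathbb F)$, then $\dim J(\mu')\le|\Gamma|\,\dim J_0(\mu)$.*

*Proof.* The space of $\mu'$-marked connections is a principal $\Gamma$-covering of the part of the $\mu$-marked space where the obstruction vanishes. Choose a regular perturbation downstairs and pull it back. Critical points and trajectories lift. So the complex $\tilde C$ upstairs consists of free $\mathbb F[\Gamma]$-modules, and $\tilde C\otimes_{\mathbb F[\Gamma]}\mathbb F$ computes $J_0(\mu)$.

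Because $\Gamma$ is a 2-group, $\mathbb F[\Gamma]$ has a filtration by ideals with $|\Gamma|$ successive quotients, each the trivial module $\mathbb F$. This induces a filtration of $\tilde C$, and the inequality follows from the resulting long exact sequences. ∎

Now let $U\subset S^3$ be the complement of slightly larger closed balls around the vertices, and let $\mu$ be the corresponding marking data. We can also regard $U$ as the complement in $Y$ of closed collars of the $Q_i$. Then
$$H^k(Y^o,U^o;\mathbb F)=\bigoplus_i H^{k-1}(Q_i^o;\mathbb F).\tag{2}$$
Define $J_0(Y,L^\sharp;\mu)$ using $U'=Y$.

**Lemma 4.3.** *$\dim J_0(Y,L^\sharp;\mu)\le\dim J(S^3,K^\sharp;\mu)$.*

*Proof.* Attaching an orbifold handle $I\times(B^3/V)$ at each pair of vertices gives a bifold cobordism $W$ from $(S^3,K^\sharp)$ to $(Y,L^\sharp)$. Let $\bar W$ be the reversed cobordism. Give both the product marking on $I\times U$. We show that the component of $J(W)\circ J(\bar W)$ from $J_0$ to $J_0$ is the identity.

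The composite cobordism is obtained from the product cobordism of $(Y,L^\sharp)$ by replacing a neighborhood $D^2\times Q_i$ of each $\{\frac12\}\times Q_i$ with $S^1\times(B^3/V)$. These pieces are disjoint from the marking region. Let $X_0$ be their common complement. In both cobordisms, stretch the necks along the bifolds $S^1\times Q_i$.

There are four flat bifold connections $\rho_g$ on $S^1\times Q_i$, classified by the holonomy $g\in V$ along $S^1$. Each has stabilizer $V$. They are distinguished by their classes $w_2$ in
$$H^2(S^1\times Q_i^o;\mathbb F)=H^1(Q_i^o;\mathbb F),$$
and $\rho_1$ is the one with $w_2=0$.

For a marked connection on $X_0$, this class $w_2$ is the sum of the $i$-th components of the obstruction classes (2) at the incoming and outgoing ends. Indeed, the circle $S^1$ is isotopic to the boundary of a rectangle with two sides in the marking region and one side at each end. Since we consider only the component from $J_0$ to $J_0$, only $\rho_1$ occurs on the necks.

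The connection $\rho_1$ extends to a unique flat connection on $D^2\times Q_i$, and to a unique one on $S^1\times(B^3/V)$. Each extension has stabilizer $V$. The group $V$ acts trivially on the cohomology of the covers $S^1\times S^2$, $D^2\times S^2$ and $S^1\times B^3$, and it has no invariants in $\mathbb R^3$. So all the twisted cohomology groups vanish. Thus $\rho_1$ is non-degenerate, and both extensions are unobstructed solutions of index zero.

On either piece, and on a neck, a configuration of action $\kappa$ with limits $\rho_1$ therefore has index $8\kappa$. Choose the perturbation so that the moduli spaces on $X_0$ are regular. In a limit of index-zero solutions, the part on $X_0$ has non-negative index. Hence no action is lost to the inserted pieces, the necks, or bubbles.

The gluing parameter for each piece is $V/V$, a single point, exactly as in the connected sums of [KM4, §4]. For long necks, the zero-dimensional moduli spaces of both cobordisms are thus identified with those of $X_0$. The two cobordisms induce the same map from $J_0$ to $J_0$, and for the product this map is the identity. ∎

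*Proof of Proposition 4.1.* Apply Lemma 4.2 to $U\subset Y$. By (2), the group $\Gamma$ has order $2^n$. Apply it also to $U_H\subset U$ in $S^3$. There $\Gamma=H^1(S^3\setminus K;\mathbb F)$, which has order $2^{n+1}$. With Lemma 4.3, we obtain
$$\dim I^\sharp(Y,L;\mathbb F)\ \le\ 2^n\dim J(S^3,K^\sharp;\mu)\ \le\ 2^{2n+1}\dim J^\sharp(K).\qquad∎$$

## 5. Decomposing along pairs of pants

The next lemma recovers the first factor of $2^n$.

**Lemma 5.1.** *Let $X$ be a balanced sutured manifold, and let $P\subset X$ be a pair of pants whose boundary curves are the cores of distinct annular components of $R(\gamma)$. If $X_P$ and $X_{-P}$ are both balanced, then*
$$\dim SHI(X)\ \ge\ \dim SHI(X_P)+\dim SHI(X_{-P}).$$

*Proof.* Each boundary curve of $P$ lies between two oppositely oriented sutures. So it can be given a stabilization of either kind. Any surface obtained by stabilizing each of the three curves once meets $\gamma$ in six points and has $\chi=-1$. It is therefore admissible, with $i=2$.

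Let $P'$ be obtained using three stabilizations of the kind that preserves $X_P$. Let $P''$ be obtained using three of the other kind, so that decomposing along $-P''$ gives $X_{-P}$. By (S4), $SHI(X_P)$ is the part of $SHI(X)$ in degree $2$ for $P'$, and $SHI(X_{-P})$ is the part in degree $-2$ for $P''$.

We pass from $P'$ to $P''$ by changing one stabilization at a time. So their gradings differ by a sum of three terms $\pm1$, which is odd. The two summands therefore lie in different degrees of the grading defined by $P'$. ∎

**Proposition 5.2.** *For the knot $L\subset Y$ of section 4, $\dim KHI(Y,L)\ge2\,\Sigma(K,\pi)$.*

*Proof.* The exterior of $L$ is obtained from $M(K)$ by identifying $P_u$ with $P_v$ for each pair $\{u,v\}$ in $\pi$. Give it $2m$ meridional sutures, with at least one in the interior of each $A_e$. By (S2), the resulting sutured manifold $X$ has
$$\dim SHI(X)=2^{m-1}\dim KHI(Y,L).$$

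Decompose $X$ along the $n$ identified pairs of pants in turn, using both orientations each time. Every $A_e$ carries a suture, so at each stage the boundary curves are cores of distinct annuli of $R(\gamma)$.

A decomposition adds one copy of the pair of pants to $R_+$ and one to $R_-$, so the result is balanced. It creates one new meridional suture for each of the three boundary curves. The orientation determines which of $P_u$ and $P_v$ lies in $R_+$.

At the end we have, for each compatible signing $\epsilon$, the manifold $M(K)$ with $2m+3n$ sutures adapted to $\epsilon$. Its sutured homology has dimension $2^m\delta(K,\epsilon)$. Applying Lemma 5.1 at every stage gives
$$2^{m-1}\dim KHI(Y,L)\ \ge\ 2^m\,\Sigma(K,\pi).\qquad∎$$

*Proof of Theorem 3.2.* Combine Proposition 5.2, inequality (1) and Proposition 4.1:
$$4\,\Sigma(K,\pi)\ \le\ \dim I^\sharp(Y,L;\mathbb F)\ \le\ 2^{2n+1}\dim J^\sharp(K).$$
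This holds for every $\pi$. ∎

## 6. Calculations for deletions, sums and the cube

**Lemma 6.1.** *Let $e$ join vertices $u$ and $v$, and suppose $K'=K\setminus e$ is connected with at least two vertices. If $\epsilon(u)\ne\epsilon(v)$ and $\epsilon'$ is the restriction of $\epsilon$ to $K'$, then*
$$\delta(K,\epsilon)\ \ge\ 2\,\delta(K',\epsilon').$$

*Proof.* Choose $\gamma$ adapted to $\epsilon$, with exactly one suture on $A_e$. The remaining sutures form a system $\gamma'$ on $M(K')$ adapted to $\epsilon'$.

The edge $e$ gives an arc in $M(K')$ from $R_+$ to $R_-$. Removing this arc and adding its meridian produces $(M(K),\gamma)$. By duality,
$$H_1(M(K'),\partial M(K');\mathbb Q)\cong\tilde H_0(K';\mathbb Q)=0.$$
So (S5) gives $\dim SHI(M(K),\gamma)\ge\dim SHI(M(K'),\gamma')$.

Passing from $K'$ to $K$ adds three edges and one suture. The normalizing factor in the definition of $\delta$ therefore doubles. ∎

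*Proof of Theorem 3.3(1).* Extend a pairing $\pi'$ of $K'$ to a pairing $\pi$ of $K$ by adding $\{u,v\}$. Each signing compatible with $\pi'$ has two compatible extensions. So Lemma 6.1 gives $\Sigma(K,\pi)\ge4\,\Sigma(K',\pi')$, and the factor $4$ is absorbed in Definition 3.1. ∎

*Proof of Theorem 3.3(2).* Let $K_j$ have $2n_j$ vertices, so that $n=n_1+n_2-1$. Let $v_j$ be the new vertex of $K_j$. Signings $\epsilon_j$ of the $K_j$ with $\epsilon_1(v_1)=-\epsilon_2(v_2)$ determine a signing $\epsilon$ of $K$.

Choose $\gamma$ adapted to $\epsilon$, with sutures on both sides of the separating sphere on each of the three edges that it cuts. The sphere meets $M(K)$ in a pair of pants. Decomposing along it, with the appropriate orientation, gives $M(K_1)\sqcup M(K_2)$ with sutures adapted to $\epsilon_1$ and $\epsilon_2$. The total numbers of sutures and of edges both increase by three. So (S1) and (S3) give
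$$\delta(K,\epsilon)\ \ge\ \delta(K_1,\epsilon_1)\,\delta(K_2,\epsilon_2).$$

Let $\pi_j$ be a pairing of $K_j$, and let $w_j$ be the partner of $v_j$. Form a pairing $\pi$ of $K$ from $\{w_1,w_2\}$ and the remaining pairs of $\pi_1$ and $\pi_2$. Since $\delta$ is unchanged by reversing all signs, each choice of sign at $v_j$ accounts for half of $\Sigma(K_j,\pi_j)$. Hence
$$\Sigma(K,\pi)\ \ge\ \tfrac12\,\Sigma(K_1,\pi_1)\,\Sigma(K_2,\pi_2).$$
As $2^{-2n}=2^{1-2n_1}\,2^{1-2n_2}$, this gives the stated inequality. ∎

For the planar theta web, the exterior with one suture on each edge is the product of a pair of pants with an interval. So $\delta=1$ for both signings, and $\nu=1$. It remains to treat the cube.

**Lemma 6.2.** *Let $K$ be the 1-skeleton of the cube, and let $\epsilon$ be a signing in which adjacent vertices have opposite signs. Then $\delta(K,\epsilon)\ge12$.*

*Proof.* Take one suture on each edge, so that $\delta=\dim SHI(M(K),\gamma)$. We compute the torsion of $(M(K),R_-)$.

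Regard $K$ as lying in a 2-sphere in $S^3$. Then $M(K)$ retracts onto a graph $G$ with two vertices, one on each side of the sphere, and one edge through each of the six faces. Each $P_v$ retracts onto a theta graph, which maps to the three edges of $G$ belonging to the faces at $v$.

Assign an indeterminate to each face, denoted by the same letter as the face. Then $H_1(M(K))$ is the free abelian group of Laurent monomials of degree zero in these six variables. With the corresponding twisted coefficients, the boundary map of $G$ sends the edge $f$ to the vector $(f,1)$.

Work over the field of rational functions. If the faces at $v$ are $f,g,h$, the twisted homology of $P_v$ is spanned by the cycle $k_v$ with coordinates
$$(g-h,\ h-f,\ f-g)$$
on the edges $f,g,h$. These coordinates are the $2\times2$ minors of the boundary matrix. So the torsion of $P_v$ with respect to $k_v$ is $\pm1$.

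By multiplicativity, the torsion of the pair is, up to a unit, the torsion of $G$ with respect to the four cycles $k_v$ at the negative vertices. To compute it, we omit the coordinates of two faces $A$ and $B$, take the $4\times4$ determinant of the $k_v$, and divide by $A-B$.

Label the faces so that $x,y,z$ are opposite to $A,B,C$ respectively, and so that the negative vertices are $ABC$, $xyC$, $yzA$ and $zxB$. The row for $ABC$ has the single remaining entry $A-B$, which cancels the denominator. We are left with
$$\det\begin{pmatrix}y-C&C-x&0\\0&z-A&A-y\\B-z&0&x-B\end{pmatrix}.$$
This determinant expands as
$$(B-A)(xy+Cz)+(C-B)(yz+Ax)+(A-C)(zx+By).$$
There are twelve distinct monomials, each with coefficient $\pm1$. The lemma follows from (S6). ∎

*Proof of Theorem 3.3(3).* Let $t_1,\dots,t_4$ and $b_1,\dots,b_4$ be the vertices of the top and bottom faces of the cube, in cyclic order, with $t_i$ adjacent to $b_i$. Use the pairing
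$$\{t_1,b_1\},\quad\{t_2,b_2\},\quad\{t_3,t_4\},\quad\{b_3,b_4\}.$$
Deleting the edges $t_1b_1$, $t_2b_2$ and $t_3t_4$ in turn leaves a planar theta web. By Lemma 6.1, each of the sixteen compatible signings has $\delta\ge8$. Two of them are the signings of Lemma 6.2. Therefore
$$\nu\ \ge\ 2^{-7}(14\cdot8+2\cdot12)=17/16.\qquad∎$$

A connected bridgeless trivalent graph is 2-connected. It therefore has an ear decomposition starting from any given cycle $C$. Read backwards, this is a sequence of edge deletions through connected webs, ending at a theta web $\Theta$ that contains $C$. Thus
$$\nu(K)\ \ge\ \nu(\Theta).\tag{3}$$
In particular, $\nu(K)\ge1$ for every connected bridgeless planar web with at least two vertices.

## 7. Octahedra in the dual triangulation

The dual of a connected bridgeless planar web is a triangulation $T$ of the sphere without loops, though possibly with multiple edges. Call a set of six vertices of $T$ *octahedral* if it spans a subgraph isomorphic to the 1-skeleton of the octahedron.

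**Lemma 7.1.** *If the dual of such a web $K$ has $k$ octahedral sets, then $\nu(K)\ge(17/16)^k$.*

*Proof.* We use induction on the number of vertices of $T$. The case $k=0$ is covered by (3). If $k\ge1$ and $T$ has six vertices, then $T$ has twelve edges and is the octahedron. So $K$ is the cube and $k=1$.

Otherwise, choose an octahedral subgraph. One of its faces contains a further vertex of $T$, so the boundary of that face is a 3-cycle with vertices on both sides. This cycle splits $T$ into two smaller loopless triangulations, and exhibits $K$ as the vertex sum of their duals.

The octahedron stays connected when any three vertices are removed. Also, the three vertices of the cycle are pairwise adjacent in both pieces. So each octahedral set of $T$ is octahedral in one of the two pieces. Now apply Theorem 3.3(2). ∎

For the rest of this section, $K$ is cyclically 4-edge-connected and its dual $T$ has $N=n+2$ vertices. Every vertex of $T$ has degree at least $4$, and every 3-cycle bounds a face.

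We use the following fact twice. If a simple planar bipartite graph has parts $B$ and $H'$, and every vertex of $B$ has degree at least $3$, then
$$|B|\le2|H'|\quad\text{and}\quad\#\text{edges}\le6|H'|.\tag{4}$$
Both inequalities follow from $3|B|\le\#\text{edges}\le2(|B|+|H'|)$.

Put $D=108$. Call a vertex of $T$ *heavy* if its degree exceeds $D$, and *light* otherwise. A face is *light* if all three of its vertices are light. A *domino* is an edge of $T$ whose endpoints both have degree $4$; it corresponds to a pair of adjacent square faces of $K$. Let $\ell$ be the number of light faces and $d$ the number of dominoes.

**Lemma 7.2.** *Either $\ell\ge N/36$ or $d\ge N/8$.*

*Proof.* The degrees sum to less than $6N$, so the number $h$ of heavy vertices is less than $N/18$. Divide the light vertices into three classes:

* $B$ consists of those with at least three heavy neighbors;
* $A$ consists of the other vertices lying on light faces;
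* $P$ consists of the rest.

Then $|A|\le3\ell$. By (4), $|B|\le2h$, and at most $6h$ edges join $B$ to heavy vertices.

A vertex of $P$ has at most two heavy neighbors and no two consecutive light neighbors. So it has degree $4$, and its neighbors are alternately heavy and light.

It follows that, in the link of a light vertex $u$, every member of $P$ is followed by a heavy vertex. Hence $u$ has no more neighbors in $P$ than it has heavy neighbors. So at most $6h+2|A|$ vertices of $P$ have a neighbor in $A\cup B$. Every other vertex of $P$ has a neighbor in $P$, and so lies on a domino. Altogether,
$$N\ \le\ h+2h+3\ell+(6h+6\ell)+2d\ <\ N/2+9\ell+2d.$$
The lemma follows. ∎

**Proposition 7.3.** *There is an absolute constant $c'>0$ such that, if $\ell\ge N/36$, then $\nu(K)\ge(17/16)^{c'N}$.*

*Proof.* We find many well-separated light faces and contract the neighbors of each to form an octahedron.

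*The ring of a face.* Let $\Delta=xyz$ be a face. Let $a,b,c$ be the third vertices of the faces across $yz$, $zx$ and $xy$ respectively. They are distinct, because all degrees are at least $4$.

The neighbors of $x$ outside $\Delta$ form a path from $b$ to $c$. Similarly, those of $y$ form a path from $c$ to $a$, and those of $z$ a path from $a$ to $b$. Since every 3-cycle bounds a face, these paths meet only at their endpoints. Their union is a cycle, the *ring* of $\Delta$.

*Choosing the faces.* Put $D'=3\cdot10^5$, and call a vertex a *hub* if its degree exceeds $D'$. There are fewer than $6N/D'$ hubs. Call a light face *bad* if its ring contains at least three hubs, and *good* otherwise.

Take a maximal family of vertex-disjoint bad faces and contract each to a point. By (4), the family has at most $12N/D'$ members. Every bad face meets a member, and each member meets at most $3D$ faces. So there are at most $36DN/D'<N/72$ bad faces. At least $N/72$ light faces are therefore good.

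For a good face $\Delta$, let $U(\Delta)$ consist of its vertices and the vertices of its ring that are not hubs. Say that $\Delta$ and $\Delta'$ *conflict* if $U(\Delta)$ and $U(\Delta')$ intersect or are joined by an edge. In that case the two faces are joined by a path of length at most $3$ that avoids the hubs. So each good face conflicts with a bounded number of others. We can therefore choose good faces $\Delta_1,\dots,\Delta_k$, no two of which conflict, with $k\ge c'N$ for an absolute constant $c'>0$.

*Three paths in each ring.* Fix a chosen face $xyz$. Cut its ring into three disjoint arcs, containing $a$, $b$ and $c$ respectively, so that no arc contains two hubs.

This is possible because the ring contains at most two hubs. If both lie on one of the three closed paths that make up the ring, cut that path between them. Otherwise, a hub in the interior of one of the paths can be assigned to either of two arcs, independently of the other hub, and we assign the two hubs to different arcs.

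Replace each arc by a shortest path between its endpoints in the subgraph of $T$ induced on its vertices. This gives disjoint induced paths $\alpha,\beta,\omega$, each containing at most one hub. Because the endpoints are unchanged:

* the three paths are pairwise adjacent;
* $\alpha$ is adjacent to $y$ and $z$;
* $\beta$ is adjacent to $z$ and $x$;
* $\omega$ is adjacent to $x$ and $y$.

So contracting the three paths turns $\{x,y,z,\alpha,\beta,\omega\}$ into an octahedral set.

*Contracting.* Let $Z$ be the union of these paths over all the chosen faces. Paths belonging to different faces can meet only at hubs, and their vertices other than hubs are never adjacent. So a component of $Z$ is either a single path or a union of paths through one hub, and in both cases it induces a tree in $T$. The three paths of any one face lie in different components, and no vertex of a chosen face lies in $Z$.

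Let $Z^*$ be the set of edges of $K$ dual to the edges of $Z$. No face of $T$ has two edges in $Z$, because its third edge would create a cycle in an induced tree. Thus $Z^*$ is a matching.

Delete the edges of $Z^*$ from $K$, one at a time. The web stays connected because $Z$ is a forest. The final web $K'$ has no bridge, because no edge of $T$ outside $Z$ has both ends in one component of $Z$.

The dual of $K'$ is obtained from $T$ by contracting $Z$ and collapsing the resulting two-sided faces. It has at least $k$ octahedral sets, one for each chosen face. Theorem 3.3(1) and Lemma 7.1 now give
$$\nu(K)\ \ge\ \nu(K')\ \ge\ (17/16)^k.\qquad∎$$

## 8. Completing the proof

The second alternative in Lemma 7.2 can be handled with the square relation.

**Proposition 8.1.** *If $K$ is cyclically 4-edge-connected and its dual has $d$ dominoes, then $\dim J^\sharp(K)\ge2^{d/6000}$.*

*Proof.* For a domino $vv'$, let $p$ and $q$ be the two common neighbors of $v$ and $v'$; call these its *poles*. They are opposite in the link of $v$. They are not adjacent, since otherwise $vpq$ would be a separating 3-cycle.

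At most six vertices are equal or adjacent to $v$ or $v'$, and each lies on at most four dominoes. So we can choose at least $d/24$ dominoes such that vertices of different chosen dominoes are distinct and non-adjacent.

Since $T$ is planar, we can orient its edges so that every out-degree is at most $5$. Select vertices independently with probability $1/6$. Let $I$ be the set of selected vertices with no selected out-neighbor. Then $I$ is an independent set. It contains any two given non-adjacent vertices with probability at least
$$(1/6)^2(5/6)^{10}>1/250.$$
So there is an independent set $I$ containing both poles of $k\ge d/6000$ of the chosen dominoes. Denote these dominoes by $v_iv_i'$, with poles $p_i$ and $q_i$.

View the vertices of $T$ as faces of $K$. For each $i$, delete the two opposite sides of the square $v_i$ that border $p_i$ and $q_i$. Call the resulting planar web $K'$. By (J2), $J^\sharp(K')$ is a direct summand of $J^\sharp(K)$. Each square $v_i'$ has become a bigon, and these $k$ bigons are disjoint.

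The regions of $K'$ are obtained by merging $p_i$, $v_i$ and $q_i$ for each $i$. The merged regions involve only faces in $I$ and the squares $v_i$. No two faces in $I$ are adjacent, and no two of the $v_i$ are adjacent. The only faces in $I$ adjacent to $v_i$ are $p_i$ and $q_i$, and the corresponding edges have been deleted.

So every edge of $K'$ has different regions on its two sides, and $K'$ has no bridge. Collapsing the bigons leaves a bridgeless web. By (J1) and (J2), $\dim J^\sharp(K')\ge2^k$. ∎

*Proof of Theorem 1.1.* If $\ell\ge N/36$, the lower bound follows from Proposition 7.3 and Theorem 3.2. Otherwise $d\ge N/8$ by Lemma 7.2, and it follows from Proposition 8.1.

For the upper bound, choose a perfect matching of $K$, which exists by Petersen's theorem. At each of its $n$ edges, use (J3) to bound the dimension by the sum of the dimensions for a smoothing and a crossing. This reduces us to link diagrams.

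Orient each diagram, and apply (J3) at each crossing, using the oriented smoothing. In the third web of the triangle, the two incoming strands meet at one vertex and the two outgoing strands at the other, so the resulting webs are bipartite.

We end with at most $3^n$ planar bipartite webs, each with at most $3n$ edges and circles. By (J2), each has $\dim J^\sharp\le3^{3n}$. The total is at most $81^n$. ∎

*Proof of Corollary 1.2.* By Andreev's conditions, the 1-skeleton of a compact right-angled polyhedron is cyclically 4-edge-connected and has at least twenty vertices. Atkinson [At] proved that the volume is bounded above and below by positive constant multiples of the number of vertices. Now apply Theorem 1.1. ∎

*Proof of Theorem 1.3.* By Theorem 3.2 and (3), we have $\dim J^\sharp(K)\ge\nu(\Theta)$ for a theta web $\Theta$ containing $C$. By definition,
$$\nu(\Theta)=\dim SHI(M(\Theta),\gamma),$$
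where $\gamma$ has one suture on each edge.

This sutured manifold is obtained from the exterior of $C$, with two meridional sutures, by removing an arc from $R_+$ to $R_-$ and adding its meridian. The first relative homology of the knot exterior is zero. So (S5) gives $\nu(\Theta)\ge\dim KHI(C)$. ∎

## 9. Remarks on Tait colorings

The proof of Theorem 1.1 does not produce Tait colorings, and no argument that ignores planarity could extract them from $\nu$. The proof of Theorem 1.3, together with the non-vanishing of $KHI$ [KM1], shows that $\nu(K)\ge1$ for every embedding of a connected bridgeless trivalent graph. This includes the Petersen graph, which has no Tait coloring.

The theorem does suggest the following quantitative form of the four-color theorem.

**Question 9.1.** *Is there a constant $c>0$ such that every cyclically 4-edge-connected planar web with $2n$ vertices has at least $2^{cn}$ Tait colorings?*

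By [KM6], this is the same as asking whether the lower bound of Theorem 1.1 holds for $SU(3)$ instanton homology. The proof of Proposition 8.1 applies to $\tau$ if the four-color theorem is used in place of (J1). So the missing case is that of triangulations with many light faces. The linearly many reducible configurations found in [IK] may be relevant there.
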